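\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,bm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{prp}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\defnword}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\Xs}{\mathscr{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\mx}{\mathfrak{m}}
\newcommand{\pow}[1]{[\![#1]\!]}
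\newcommand{\tw}{\otimes(2,2)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\SO}{SO}

\begin{document}
\title[Spin Shimura varieties and Clifford multiplication]{Regular models for Spin Shimura varieties via Clifford multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Madapusi Pera's theorem that the Spin Shimura variety of a lattice with square-free discriminant has a regular canonical model over $\Z[1/2]$, with a regular compactification. The Frobenius of a Kuga-Satake Breuil-Kisin module is, up to an isomorphism, Clifford multiplication by one vector, and we obtain the complete local rings of the model by letting this vector move. Primes of good and bad reduction are treated together. We use no auxiliary self-dual lattice, no special endomorphisms and no absolute Hodge cycles, and we do not assume the existence of smooth models at hyperspecial level.
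\end{abstract}

\maketitle

\section*{Introduction}

Let $(L,Q)$ be an integral quadratic lattice of signature $(n,2)$, where $n\geq 1$, and let $C$ be its Clifford algebra. The group $G=\GSpin(L_\Q)$ and the level $K_{\max}=G(\A_f)\cap(C\otimes\widehat{\Z})^\times$ determine a Shimura stack $\Sh_{K_{\max}}$ over $\Q$. This paper gives a new proof of the main theorem of \cite{MP1}:

\begin{thm*}
If the discriminant of $L$ is square-free, then $\Sh_{K_{\max}}$ extends to a regular stack over $\Z[1/2]$ that is canonical at every odd prime and has a regular compactification.
\end{thm*}

The full statement, which includes the orthogonal Shimura varieties, is (\ref{thm:main}). Its first two parts are \cite[Theorem 7.4]{MP1}.

The difficulty is to determine the complete local rings at a prime $p>2$. In \cite{MP1}, and in the later accounts \cite{AGHM,HM}, one embeds $L$ in a lattice that is self-dual at $p$, takes the smooth model that Kisin \cite{Ki} provides for the larger Shimura variety, and studies the deformations of special endomorphisms over it. One can also appeal to the theory of parahoric models \cite{KP,KPZ}, whose local model here is a quadric \cite[\S 12]{HPR}. In the self-dual case, Kisin's argument has recently been streamlined by means of the stacks of apertures \cite{MY}.

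Our argument starts from the Breuil-Kisin module of a single point in characteristic $0$. We show that its Frobenius factors as
\[
 \varphi=v\circ\psi,
\]
where $\psi$ is an isomorphism and $v$ is a vector whose norm $Q(v)$ is, up to a unit, the Eisenstein polynomial. Replace $v$ by $\bm v=v+\sum x_ie_i$, where the $x_i$ are variables. The Clifford relation $\bm v^2=Q(\bm v)$ says that $\bm v\circ\psi$ is a Breuil-Kisin module of height one over the quadric $Q(\bm v)=0$. This quadric is regular, so we get a $p$-divisible group over it.

It remains to see that this family lies in the Shimura variety. That can be tested in characteristic $0$, in the formal neighborhood of the starting point. There it follows from a tangent space computation, provided that the point was chosen generically. We therefore never compare the tensors attached to two different points, or show that a given deformation belongs to a given family. This is why we can omit the theorems of Deligne and Blasius-Wintenberger on Hodge cycles and the successive approximations of \cite[\S 1.5]{Ki}. We also have no need for the triviality of torsors proved in \cite[\S 1.3]{Ki}, or for an integral model of $G$. When $L$ is self-dual at $p$, smoothness is one of the conclusions.

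The local argument takes up Sections \ref{sec:cliff}--\ref{sec:local}. It quotes general results on Galois representations and $p$-divisible groups without additional structure: Kisin's tensor functor, the classification over regular local rings, and the \'etaleness of the period map. The global deductions in Sections \ref{sec:shimura} and \ref{sec:canonical} follow Milne \cite{Mi} and Moonen \cite{Mo}. As in \cite{MP1}, we quote the purity theorem of Vasiu-Zink \cite{VZ} and the description of the toroidal boundary in \cite{MP2}. Neither of these says anything about the singularities of the open Shimura variety, and we do not simplify their proofs. We also do not revisit the further results of \cite{MP1} on special cycles and other lattices.

Several of the ideas have precedents. The plan of identifying a local ring with the base of an explicit family by comparing dimensions comes from \cite{Ki,KP}. The projector $\pi$ and the description of the Hodge filtration by an isotropic vector are taken from \cite{MP1}. That Clifford multiplication is a matrix factorization of $Q$ is classical \cite{BEH}, and Howard-Pappas \cite{HP} write the Frobenius of the basic isocrystal as a product of vectors. The choice of a generic point in (\ref{lem:generic}) is an easy case of the method of Maulik-Poonen \cite{MaP}. What appears to be new is the factorization of $\varphi$, and its combination with this choice of point.

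\subsection*{Notational conventions}
Throughout, $p$ is an odd prime, $k=\overline{\mathbb F}_p$, $W=W(k)$, and $\sigma$ is the Frobenius of $W$. We write $\epsilon$ for a variable of square zero. For a finite free module $H$, we set $H^{\tw}=\End(\End(H))$. An element of a finite free module is \defnword{primitive} if it is part of a basis.

\section{Clifford modules}\label{sec:cliff}

\subsection{}
Let $L$ be a free module of rank $n+2$ over a ring in which $2$ is a unit. Suppose that $L$ carries a quadratic form $Q$, and put $[a,b]=Q(a+b)-Q(a)-Q(b)$. The discriminant $\disc(L)$ is the determinant of this pairing, and $L$ is \defnword{self-dual} if $\disc(L)$ is a unit. A \defnword{Clifford module} over $L$ is a non-zero finite free module $H$ together with a linear map $L\to\End(H)$ under which
\[
 ab+ba=[a,b]\qquad(a,b\in L).
\]
Equivalently, $a^2=Q(a)$. The next lemma is where the hypothesis on the discriminant enters.

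\begin{lem}\label{lem:lattice}
Suppose that the base ring is $W$ and that $p^2\nmid\disc(L)$. Let $H$ be a Clifford module over $L$.
\begin{enumerate}
\item If $v\in L$ is primitive and $[v,L]\subset pW$, then $Q(v)\in pW^\times$ and $L=Wv\perp L'$ with $L'$ self-dual.
\item If $v,w\in L_k$ are linearly independent, then $vw\neq 0$ in $\End(H_k)$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), complete $v$ to a basis $v,e_0,\ldots,e_n$. The first row and column of the Gram matrix are divisible by $p$, so $\disc(L)\equiv[v,v]\det([e_i,e_j])$ modulo $p^2$. Hence $[v,v]\in pW^\times$. It therefore divides every $[v,e_i]$, and $Wv$ splits off, with a complement of unit discriminant.

Two things follow from (1). The radical of $L_k$ has dimension at most $1$. Also, $L_k\to\End(H_k)$ is injective, since a primitive $v\in L$ that acts by a multiple of $p$ would satisfy $[v,L]\subset pW$ and $p^2\mid Q(v)$. Now suppose that $vw=0$ in (2). For every $a\in L_k$ we get
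\[
 0=a(vw)-(vw)a=[a,v]w-[a,w]v.
\]
So $v$ and $w$ both lie in the radical, which is impossible.
\end{proof}

\subsection{}\label{subsec:projector}
Suppose that the base ring is a $\Q$-algebra, that $L$ is self-dual, and that $H$ is a Clifford module over $L$. Since $\Tr(ab)=\frac12\rk(H)[a,b]$, the module $L$ is an orthogonal direct summand of $\End(H)$ for the trace form. Let $\pi\in H^{\tw}$ be the orthogonal projector onto $L$.

The formation of $\pi$ commutes with base change. If $(L',H')$ is a second such pair, an isomorphism $H\to H'$ that conjugates $L$ onto $L'$ carries $\pi$ to $\pi'$. In particular, $\pi$ is fixed by every $v\in L$ for which $Q(v)$ is a unit, because $vav^{-1}=-a+Q(v)^{-1}[a,v]v$.

\begin{lem}\label{lem:filtration}
In this situation, let $v\in L$ be primitive and isotropic.
\begin{enumerate}
\item $vH=\ker v$ is a direct summand of $H$. For the two-step filtration with $\Fil^0H=H$ and $\Fil^1H=vH$, we have $\pi\in\Fil^0H^{\tw}$.
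\item Over a field, the first order deformations of $\Fil^1H$ for which $\pi$ stays in $\Fil^0$ form a space of dimension at most $n$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose an isotropic $v'\in L$ with $[v,v']=1$, and put $L^0=\langle v,v'\rangle^\perp$. Then $h=vv'$ is idempotent and $1-h=v'v$, so $\im h\subset vH\subset\ker v\subset\im h$. Grade $H$ by placing $\im h$ in degree $1$ and $\ker h$ in degree $0$. In $\End(H)$, the degrees of $v$, $L^0$ and $v'$ are $1$, $0$ and $-1$. Thus $L$ and its orthogonal complement are graded, and $\pi$ has degree $0$. This gives (1).

A first order deformation has the form $(1+\epsilon N)\Fil^1H$ for a unique $N\in\End(H)$ of degree $-1$. It keeps $\pi$ in $\Fil^0$ exactly when the tensor $N\cdot\pi$, which has degree $-1$, vanishes. In that case, taking commutators with $N$ preserves $L$. For reasons of degree, $Nv'=v'N$, and $b=Nv-vN$ lies in $L^0$. Therefore $N=Nh-hN=bv'$ lies in $L^0v'$, which has dimension at most $n$.
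\end{proof}

\section{Breuil-Kisin modules}\label{sec:bk}

\subsection{}\label{subsec:frame}
Let $\fA=W\pow{z_1,\ldots,z_r}$, and extend $\sigma$ to $\fA$ by $\sigma(z_i)=z_i^p$. Let $E\in\fA\setminus p\fA$ have constant term $p$. Then $B=\fA/(E)$ is flat over $W$ and regular, with regular parameters $z_1,\ldots,z_r$. Let $S$ be the $p$-adically completed divided power envelope of $\fA\to B$. It is a local ring without $p$-torsion. The map $\sigma$ and the augmentation $\fA\to W$, $z_i\mapsto 0$, both extend to $S$. The element $\sigma(E)/p$ lies in $S$ and has augmentation $1$, so it is a unit.

Write $\D$ for the contravariant Dieudonn\'e crystal. A $p$-divisible group $\cG$ over $B$ gives a triple consisting of the module $\D(\cG)(S)$, its Frobenius $\Phi:\sigma^*\D(\cG)(S)\to\D(\cG)(S)$, and the Hodge filtration $\Fil^1\subset\D(\cG)(B)$.

A \defnword{Breuil-Kisin module} is a finite free $\fA$-module $\fM$ with an isomorphism $\varphi:(\sigma^*\fM)[1/E]\to\fM[1/E]$. It has \defnword{height one} if $E\fM\subset\varphi(\sigma^*\fM)\subset\fM$. We then say that $\cG$ \defnword{corresponds} to $\fM$ if its triple is isomorphic to
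\begin{equation}\label{eqn:triple}
 \bigl(S\otimes_\fA\sigma^*\fM,\quad 1\otimes\sigma^*\varphi,\quad\text{the image of $E\varphi^{-1}(\fM)$ in $B\otimes_\fA\sigma^*\fM$}\bigr).
\end{equation}

\begin{thm}[Breuil, Kisin, Lau, Cais-Lau]\label{thm:classification}
Every Breuil-Kisin module of height one corresponds to a $p$-divisible group over $B$, which is unique up to isomorphism.
\end{thm}
\begin{proof}
This is contained in the two equivalences of categories displayed in \cite[(1.2)]{CL} and proved in \S 2 of that paper; cf.\ also \cite[Theorem 6.6, Proposition 7.1]{La}.
\end{proof}

\subsection{}
Let $F$ be a finite extension of $W[1/p]$, with absolute Galois group $\Gamma_F$. A choice of uniformizer gives a presentation $\OO_F=\fS/(E)$ as in (\ref{subsec:frame}), with $\fS=W\pow{u}$.

\begin{thm}[Kisin]\label{thm:kisin}
There is a $\Z_p$-linear tensor functor $\fM$, compatible with duals and with symmetric and exterior powers, from lattices in crystalline representations of $\Gamma_F$ to Breuil-Kisin modules over $\fS$. It has the following properties.
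\begin{enumerate}
\item If $\varphi(\sigma^*\fM(\Lambda))=\fM(\Lambda)$, then $\Gamma_F$ acts trivially on $\Lambda$.
\item If $\cG$ is a $p$-divisible group over $\OO_F$, then $\fM(T_p(\cG)^\vee)$ has height one, and $\cG$ corresponds to it.
\end{enumerate}
\end{thm}
\begin{proof}
The functor is that of \cite[Theorem 1.2.1]{Ki}. That theorem also recovers the Hodge filtration from $\varphi$. In (1) it shows that all Hodge-Tate weights are $0$, so that $\Lambda$ is unramified, and hence trivial because $k$ is algebraically closed. For (2), see \cite[Theorem 2.12]{KM} (Theorem 1.12 in the arXiv version).
\end{proof}

\begin{defn}\label{defn:type}
Until the end of Section \ref{sec:local}, fix a quadratic $\Z_p$-lattice $L$ of rank $n+2$ with $p^2\nmid\disc(L)$. A $p$-divisible group $\cG$ over $\OO_F$ has \defnword{type $L$} if $T_p(\cG)^\vee$ can be made into a Clifford module over $L$ in such a way that $\Gamma_F$ preserves $L\subset\End(T_p(\cG)^\vee)$ and acts non-trivially on it.
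\end{defn}

Given such a structure, put $\fH=\fM(T_p(\cG)^\vee)$ and $\fL=\fM(L)$. Applying $\fM$ to the pairing on $L$ and to the action of $L$, we find that $\fL$ is a quadratic $\fS$-module and that $\fH$ is a Clifford module over it. Taking top exterior powers shows that $\disc(\fL)$ is a unit multiple of $\disc(L)$. The Frobenius of $\fL$ is conjugation by the Frobenius $\varphi$ of $\fH$. So (\ref{subsec:projector}) gives a tensor $\pi\in\fH^{\tw}[1/p]$ with $\varphi(\sigma^*\pi)=\pi$.

\begin{prp}\label{prp:factor}
There are a primitive vector $v\in\fL$ with $Q(v)\in E\fS^\times$ and an isomorphism $\psi:\sigma^*\fH\to\fH$ such that $\varphi=v\circ\psi$. Moreover, $\psi(\sigma^*\pi)=\pi$.
\end{prp}
\begin{proof}
We first work over the discrete valuation ring $O=\fS_{(E)}$, whose residue field is $F$. Put $H_1=O\otimes\fH$ and $L_1=O\otimes\fL$, and let $H_2$ and $L_2$ be the images of $O\otimes\sigma^*\fH$ and $O\otimes\sigma^*\fL$ under Frobenius. Each $L_i$ is a self-dual lattice in $L_1[1/E]$ that preserves $H_i$, and $EH_1\subset H_2\subset H_1$.

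If $L_2$ were contained in $L_1$, the two would be equal by self-duality. The Frobenius of $\fL$ would then be an isomorphism at every height one prime of $\fS$, and so everywhere, contrary to (\ref{thm:kisin})(1). So there is an $a\in L_2\setminus L_1$. The operator $Ea$ carries $H_1$ into $H_2$ and $H_2$ into $EH_1$. Since it preserves $H_1$, the Clifford relation gives $[Ea,L_1]\subset O$, that is, $Ea\in L_1$. Its reduction $\ell\in F\otimes\fL$ is non-zero and isotropic, and
\[
 \im\ell\subset H_2/EH_1\subset\ker\ell.
\]
By (\ref{lem:filtration})(1), both inclusions are equalities.

Rescale $\ell$ to a primitive element of $\fL/E\fL$, lift it to $v\in\fL$, and write $Q(v)=cE$. Suppose that $c$ is not a unit. Then $Q(v)\bmod u$ is divisible by $p^2$. By (\ref{lem:lattice})(1), applied to $\fL/u\fL$, there is a $b\in\fL$ such that $[v,b]$ is a unit. Since
\[
 Q(v+Eb)=E\bigl(c+[v,b]+EQ(b)\bigr),
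\]
we may replace $v$ by $v+Eb$ and assume that $c$ is a unit.

The free modules $v\fH$ and $\varphi(\sigma^*\fH)$ now both lie between $E\fH$ and $\fH$. They agree at the prime $(E)$ by construction, and they trivially agree at every other height one prime. Hence they are equal, and $\psi=v^{-1}\varphi$ is an isomorphism. The last assertion holds because $v$ fixes $\pi$ over $\fS[1/pE]$.
\end{proof}

\section{The period map}\label{sec:period}

\subsection{}\label{subsec:period}
Fix a $p$-divisible group $\cG_0$ over $k$, and put $D=\D(\cG_0)(W)$. Let $R_0$ be its universal deformation ring over $W$, and let $\cU$ be the rigid generic fiber of $\Spf R_0$.

Let $A$ be a $p$-adically complete flat $W$-algebra with a continuous $W$-algebra map $R_0\to A$, and let $\cG$ be the resulting group over $A$. For large $m$, the Frobenius twists $\cG_{A/p}^{(p^m)}$ and $(\cG_0)_{A/p}^{(p^m)}$ coincide. The $m$-fold relative Frobenius maps to this common twist induce an isomorphism
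\[
 \tau:D\otimes_WA[1/p]\xrightarrow{\simeq}\D(\cG)(A)[1/p],
\]
which is independent of $m$ and functorial in $A$. Through $\tau$, the Hodge filtration becomes a sub-bundle $\Fil^1\subset D\otimes\OO_\cU$. The resulting \defnword{period map} from $\cU$ to a Grassmannian of $D[1/p]$ is \'etale. This is a form of Grothendieck-Messing theory; cf.\ \cite[Propositions 5.15, 5.17]{RZ}.

Let $P\subset D^{\tw}[1/p]$ be the space of Frobenius invariants. It is finite dimensional over $\Q_p$. For $s\in P$, let $Z_s\subset\cU$ be the closed analytic subspace defined by the vanishing of $s$ in the vector bundle
\[
 \mathcal V=(D^{\tw}\otimes\OO_\cU)/\Fil^0.
\]

\begin{lem}\label{lem:generic}
Every non-empty smooth closed analytic subspace $Y\subset\cU$ has a point $y$ with the following property: each $Z_s$ that passes through $y$ contains the germ of $Y$ at $y$.
\end{lem}
\begin{proof}
Over some finite extension $F$ of $W[1/p]$, the space $Y$ has an open affinoid $\Sp F\langle t_1,\ldots,t_d\rangle$ on which $\mathcal V$ is trivial. The coordinates of the sections $s\in P$ span a finite dimensional $\Q_p$-subspace $V\subset F\langle t_1,\ldots,t_d\rangle$.

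Scale a non-zero $f\in V$ by an element of $F^\times$ to have Gauss norm $1$, and reduce it. This gives a non-zero polynomial $\bar f\in k[t_1,\ldots,t_d]$, well defined up to $k^\times$. The class of $\bar f$ is a locally constant function on the compact space of $\Q_p$-lines in $V$, so only finitely many classes occur. Since $k$ is infinite, there is a point of $k^d$ at which no $\bar f$ vanishes. Let $y\in\OO_F^d$ lift it. Then no non-zero element of $V$ vanishes at $y$. If $y\in Z_s$, it follows that the coordinates of $s$ vanish identically.
\end{proof}

The next lemma is a version of Dwork's trick.

\begin{lem}\label{lem:dwork}
Let $B$ and $S$ be as in (\ref{subsec:frame}), and let $\cG$ be a deformation of $\cG_0$ over $B$. Put $M=\D(\cG)(S)$. Let $\bm s\in M^{\tw}[1/p]$ be Frobenius invariant, and let $s\in P$ be its image under the augmentation $S\to W$. If $A$ is a quotient of $B$ that is finite and flat over $W$, then the image of $\bm s$ in $\D(\cG)(A)^{\tw}[1/p]$ is $\tau(s)$.
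\end{lem}
\begin{proof}
We may assume that $\bm s\in M^{\tw}$. Consider the maps $a:S\to B\to A$ and $a_0:S\to W\to A$. A power of each $a(z_i)$ lies in $pA$, so $a(z_i)^{p^m}\in p^{3m}A$ for all large $m$. For such $m$, the maps $a\sigma^m$ and $a_0\sigma^m$ are congruent modulo $p^{3m}$ on $\fA$. The same then holds on $S$, since $p^{3m}A$ is stable under the divided powers of $pA$.

Let $M'=\D(\cG_{A/p}^{(p^m)})(A)$. The crystal identifies both $(a\sigma^m)^*M$ and $(a_0\sigma^m)^*M$ with $M'$. So $\bm s$ pulls back to two elements $s'$ and $s_0'$ of $M'^{\tw}$, and these are congruent modulo $p^{3m}$. The relative Frobenius maps give
\[
 f:M'\to\D(\cG)(A),\qquad f_0:M'\to D\otimes A,\qquad\text{with }\tau=ff_0^{-1}.
\]
By the invariance of $\bm s$, we have $f(s')=a^*\bm s$ and $f_0(s_0')=s$. Since $f$ and $p^mf^{-1}$ are integral, the map that $f$ induces on $M'^{\tw}$ has denominator at most $p^{2m}$. Therefore $a^*\bm s-\tau(s)=f(s'-s_0')$ is divisible by $p^m$ for all large $m$, and so vanishes.
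\end{proof}

\section{Local models}\label{sec:local}

\subsection{}\label{subsec:family}
Let $y:R_0\to\OO_F$ be a point of $\cU$ whose $p$-divisible group $\cG_y$ has type $L$. Write $\varphi=v\circ\psi$ and $Q(v)=cE$ as in (\ref{prp:factor}), and complete $v$ to a basis $v,e_0,\ldots,e_n$ of $\fL$. Set
\[
 \fA=\fS\pow{x_0,\ldots,x_n},\qquad\bm v=v+\sum_ix_ie_i,\qquad\bm E=c^{-1}Q(\bm v),\qquad B=\fA/(\bm E).
\]
Since $\bm E\equiv E$ modulo $(x)=(x_0,\ldots,x_n)$, we are in the situation of (\ref{subsec:frame}). The ring $B$ has regular parameters $u,x_0,\ldots,x_n$, and $B/(x)=\OO_F$. Consequently the rings $B_j=B/(x)^j$ are finite and flat over $W$, and $B$ embeds in $\prod_jB_j[1/p]$.

Since $\bm v^2=c\bm E$, the map $\bm\varphi=\bm v\circ\psi$ makes $\fA\otimes_\fS\fH$ a Breuil-Kisin module of height one. Let $\cG$ be the corresponding $p$-divisible group over $B$. Setting $x=0$ commutes with $\sigma$ and turns $\bm\varphi$ into $\varphi$. As $\D(\cG)$ is a crystal, $\cG\otimes_B\OO_F$ therefore corresponds to $\fH$. So it is isomorphic to $\cG_y$, by (\ref{thm:classification}) and (\ref{thm:kisin})(2). A choice of isomorphism makes $\cG$ a deformation of $\cG_0$, and gives a map
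\[
 \beta:R_0\to B
\]
that lifts $y$. Finally, $\bm E\bm\varphi^{-1}=c^{-1}\psi^{-1}\bm v$. By \eqref{eqn:triple}, we get an isomorphism of filtered modules
\begin{equation}\label{eqn:hodge}
 \psi:\bigl(\D(\cG)(B),\Fil^1\bigr)\xrightarrow{\simeq}\bigl(B\otimes_\fS\fH,\ \im\bm v\bigr).
\end{equation}

\begin{lem}\label{lem:surjective}
The map $R_0\to B/(u)$ induced by $\beta$ is surjective.
\end{lem}
\begin{proof}
It suffices to show that $\theta^*\cG$ is a non-trivial deformation of $\cG_0$ for every non-zero tangent vector $\theta:B/(u)\to k[\epsilon]$. We have $\theta(\bm v)=\bar v+\epsilon w$, where $\bar v,w\in k\otimes\fL$ are linearly independent.

Lift $\theta$ to a map $\tilde\theta:\fA\to W[\epsilon]$ with $\tilde\theta(u)=0$ and $\tilde\theta(x_i)\in W\epsilon$. It commutes with $\sigma$ if we set $\sigma(\epsilon)=0$. It carries $\bm E$ into $pW[\epsilon]$, so it extends to $S$. On $\fA$, the composition $\tilde\theta\sigma$ factors through the augmentation. Hence \eqref{eqn:triple} identifies $\D(\theta^*\cG)(W[\epsilon])$ with $D\otimes W[\epsilon]$, equipped with the constant Frobenius $\Phi$.

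Suppose that $\theta^*\cG$ is trivial. A trivialization gives an automorphism $1+\epsilon N$ of $D\otimes W[\epsilon]$ that commutes with Frobenius and that, modulo $p$, makes the Hodge filtration constant. The first condition reads $(1+\epsilon N)\Phi=\Phi$. Since $\Phi$ is invertible after inverting $p$, we get $N=0$. So the Hodge filtration was already constant. By \eqref{eqn:hodge}, this means that $\im(\bar v+\epsilon w)=\im\bar v$ in $k[\epsilon]\otimes\fH$. Multiplying by $\bar v$ gives $\bar vw=0$, which contradicts (\ref{lem:lattice})(2).
\end{proof}

\begin{lem}\label{lem:locus}
There is an $s\in P$ with the following properties.
\begin{enumerate}
\item For every $j\geq 1$, the map $\Sp B_j[1/p]\to\cU$ induced by $\beta$ factors through $Z_s$. In particular, $y\in Z_s$.
\item The tangent space of $Z_s$ at $y$ has dimension at most $n$.
\end{enumerate}
\end{lem}
\begin{proof}
Over $\fA[1/p\bm E]$, the vector $\bm v$ fixes $\pi$, so $\bm\varphi(\sigma^*\pi)=\pi$. Pull this identity back along $\sigma:\fA[1/p\bm E]\to S[1/p]$. It then says that $\bm s=1\otimes\sigma^*\pi$ is a Frobenius invariant element of $\D(\cG)(S)^{\tw}[1/p]$. Let $s\in P$ be its image.

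By (\ref{lem:dwork}), (\ref{prp:factor}) and \eqref{eqn:hodge}, the map $\psi\circ\tau$ is an isomorphism
\[
 \bigl(D\otimes B_j[1/p],\ \Fil^1,\ s\bigr)\xrightarrow{\simeq}\bigl(B_j[1/p]\otimes_\fS\fH,\ \im\bm v,\ \pi\bigr).
\]
Over $B_j[1/p]$, the vector $\bm v$ is primitive and isotropic. So (1) follows from (\ref{lem:filtration})(1). Since the period map is injective on tangent spaces, (2) follows from the case $j=1$ and (\ref{lem:filtration})(2).
\end{proof}

\begin{thm}\label{thm:local}
Let $R=R_0/\mathfrak p$ be a domain of dimension $n+1$, flat over $W$, such that $R[1/p]$ is regular. Suppose that $\cG_y$ has type $L$ for every finite extension $F$ of $W[1/p]$ and every point $y:R\to\OO_F$. Then $R$ is isomorphic as a $W$-algebra to
\[
 W\pow{x_1,\ldots,x_n}\qquad\text{or}\qquad W\pow{x_0,\ldots,x_n}/(p+x_0^2+\cdots+x_n^2).
\]
The second case can occur only if $p\mid\disc(L)$.
\end{thm}
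\begin{proof}
Let $Y\subset\cU$ be the subspace defined by $\mathfrak p$. Its complete local rings are those of $R[1/p]$ at maximal ideals \cite[Lemma 7.1.9]{dJ}, so it is non-empty and smooth of dimension $n$. Choose $y\in Y$ as in (\ref{lem:generic}). Carry out the construction (\ref{subsec:family}) at $y$, and take $s$ as in (\ref{lem:locus}).

By the choice of $y$, there is a surjection $\OO_{Z_s,y}\to\OO_{Y,y}$. Its source has embedding dimension at most $n$, and its target has dimension $n$. So the source is regular of dimension $n$, and the map is an isomorphism. By (\ref{lem:locus})(1), each $\Sp B_j[1/p]$ now maps into $Y$. In other words, $\mathfrak p$ maps to zero in every $B_j[1/p]$, and hence in $B$. By (\ref{lem:surjective}), we obtain a surjection $R\to B/(u)$. Both rings have dimension $n+1$ and $R$ is a domain, so
\[
 R\simeq B/(u)=W\pow{x_0,\ldots,x_n}\Big/\Bigl(Q\bigl(v+\textstyle\sum_ix_ie_i\bigr)\Bigr).
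\]
Here, and in the rest of the proof, $v$ and the $e_i$ are read in $\fL/u\fL$.

If some $[v,e_i]$ is a unit, we can eliminate $x_i$, and we are in the first case. Otherwise (\ref{lem:lattice})(1) applies, and $p\mid\disc(L)$. All units of $W$ are squares, so we may take the $e_i$ in (\ref{subsec:family}) to lift an orthogonal basis of $v^\perp$ with $Q(e_i)=Q(v)/p$. This gives the second case.
\end{proof}

\section{GSpin Shimura varieties}\label{sec:shimura}

\subsection{}
Let $L$, $C$, $G$ and $K_{\max}$ be as in the introduction, and assume only that $p^2\nmid\disc(L)$. In the language of \cite{MP1}, this says that $L\otimes\Z_{(p)}$ is maximal with $t\leq 1$. Every quadratic $\Z_{(p)}$-lattice is the localization of an integral one, so nothing is lost by starting over $\Z$.

Let $G_0=\SO(L_\Q)=G/\mathbb G_m$. The oriented negative planes in $L_{\mathbb R}$ define Shimura data for $G$ and $G_0$, with reflex field $\Q$. Put $K_p=G(\Q_p)\cap(C\otimes\Z_p)^\times$. The subscript $0$ on a level will denote its image in $G_0$. Thus we have the prime-to-$p$ towers
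\[
 \Sh_{K_p}=\varprojlim_{K^p}\Sh_{K_pK^p},\qquad\Sh_{K_{0,p}}=\varprojlim_{K^p}\Sh_{K_{0,p}K_0^p}.
\]

\subsection{}\label{subsec:ks}
We recall the Kuga-Satake construction; cf.\ \cite{De2}. Let $*$ be the anti-involution of $C$ that fixes $L$, and let $\delta$ be the product of two orthogonal negative vectors of $L$. Left multiplication embeds the Shimura datum of $G$ in the Siegel datum of the symplectic form $(x,y)\mapsto\Tr(x\delta y^*)$ on $C_\Q$. Elements of $L$ are self-adjoint for this form, so they preserve the dual lattice $C^\vee$ as well as $C$. By Zarhin's trick \cite{Za}, the lattice $H=C^{4}\oplus(C^\vee)^{4}$ has a perfect symplectic form for which the action of $G$ is again an embedding in a Siegel datum. The vectors of $L$ act on $H$ and satisfy the Clifford relation, and the stabilizer of $H\otimes\widehat\Z$ in $G(\A_f)$ is $K_{\max}$.

For $N\geq 3$ prime to $p$, let $K(N)\subset K_{\max}$ be the kernel of the action on $H/NH$. These levels are cofinal in the tower. Let $\cA_N$ be the moduli scheme over $\Z_{(p)}$ of principally polarized abelian schemes of dimension $\frac12\rk H$ with level $N$ structure. Functoriality of canonical models \cite{De1} gives a finite map $\Sh_{K(N)}\to\cA_{N,\Q}$. It also shows that, at any field-valued point of $\Sh_{K(N)}$, the Tate module is $H\otimes\widehat\Z$, with the Galois group acting through $K(N)$.

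We define $\Ss_N$ to be the normalization of $\cA_N$ in $\Sh_{K(N)}$.

\begin{prp}\label{prp:regular}
The complete local rings of $\Ss_{N,W}$ at its $k$-points are among those listed in (\ref{thm:local}). In particular, $\Ss_N$ is regular, its special fiber is reduced, and $p\notin\mx_x^3$ at every point $x$ of characteristic $p$. If $p\nmid\disc(L)$, then $\Ss_N$ is smooth.
\end{prp}
\begin{proof}
Since $K_p$ is the full stabilizer of $H\otimes\Z_p$, Deligne's embedding lemma (\cite[1.15]{De1}, in the form \cite[Lemma 2.1.2]{Ki}) applies. It says that, after shrinking the Siegel level away from $p$, the map from $\Sh_{K(N)}$ to the Siegel variety becomes a closed immersion. Thus $\Ss_N$ is the normalization of the closure $\mathscr Z$ of $\Sh_{K(N)}$ in a finite \'etale cover of $\cA_N$. By excellence, the rings in question are the normalizations of the rings $R$ obtained by dividing a complete local ring of $\mathscr Z_W$ at a $k$-point by a minimal prime. For the same reason, each such $R$ is flat over $W$, has dimension $n+1$, and is regular after inverting $p$.

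By the Serre-Tate theorem, $R$ is a quotient of the deformation ring of the $p$-divisible group at its closed point. Consider a point $y:R\to\OO_F$. By (\ref{subsec:ks}), the Tate module of $\cG_y$ is a Clifford module over $L\otimes\Z_p$, and so, by transposition, is its dual. The group $\Gamma_F$ acts through $K_p$, so it preserves $L\otimes\Z_p$. If it acted trivially there, it would act on the Tate module by scalars. That is impossible, since an abelian variety has two distinct Hodge-Tate weights. Hence $\cG_y$ has type $L\otimes\Z_p$, and (\ref{thm:local}) applies to $R$. In particular, $R$ is already normal.

Both rings in (\ref{thm:local}) are regular and satisfy $p\notin\mx^3$. As $n\geq 1$, their reductions modulo $p$ are reduced, with at worst an isolated singularity. So the special fiber is regular at its non-closed points, and at those points $p\notin\mx_x^2$.
\end{proof}

\subsection{}
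By Hilbert's Theorem 90, $\Sh_{K(N)_0}$ is the quotient of $\Sh_{K(N)}$ by the central group
\[
 \Delta_N=\A_f^\times/\Q^\times\bigl(K(N)\cap\A_f^\times\bigr)=(\Z/N\Z)^\times/\{\pm1\}.
\]
This group acts on $\cA_N$ by scaling the level structure, and hence acts on $\Ss_N$. Put $\Ss_{0,N}=\Ss_N/\Delta_N$.

\begin{lem}\label{lem:etale}
The map $\Ss_N\to\Ss_{0,N}$ is finite \'etale. So are the transition maps $\Ss_{N'}\to\Ss_N$ and $\Ss_{0,N'}\to\Ss_{0,N}$, for $N\mid N'$.
\end{lem}
\begin{proof}
Suppose that $z\in(\Z/N\Z)^\times$ fixes a geometric point of $\cA_N$. The polarized abelian variety $A$ at that point then has an automorphism $\alpha$, necessarily of finite order, that acts on $A[N]$ by $z$. Let $\ell$ be an odd prime factor of $N$, or let $\ell=2$ if $4\mid N$. Conjugation by $\alpha$ on $\End(T_\ell A)$ has finite order and is trivial modulo $N$, so it is trivial by Minkowski's lemma. Thus $\alpha$ is a scalar on $T_\ell A$. Its trace is rational, so $\alpha=\pm1$. This shows that $\Delta_N$ acts freely, which is the first assertion.

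Next, $\Sh_{K(N')}\to\Sh_{K(N)}$ is a torsor under $K(N)/K(N')$, which is a subgroup of the group of the finite \'etale cover $\cA_{N'}\to\cA_N$. So $\Sh_{K(N')}$ is open and closed in the generic fiber of the normal scheme $\Ss_N\times_{\cA_N}\cA_{N'}$, and $\Ss_{N'}$ is a union of components of this scheme. Hence $\Ss_{N'}\to\Ss_N$ is finite \'etale. The remaining assertion follows from the other two.
\end{proof}

\section{Integral canonical models}\label{sec:canonical}

We use the notion of canonical model from \cite{MP1}.

\begin{defn}
A regular local ring of mixed characteristic $(0,p)$ is \defnword{quasi-healthy} if abelian schemes over its punctured spectrum extend uniquely to its spectrum. A flat $\Z_{(p)}$-scheme, not necessarily Noetherian, is \defnword{regular and locally healthy} if its local rings are regular, and if its complete local rings of dimension at least $2$ at points of characteristic $p$ are quasi-healthy. A $\Z_{(p)}$-scheme $\Xs$ has the \defnword{extension property} if, for each regular and locally healthy $T$, every map $T_\Q\to\Xs$ extends to $T$. An \defnword{integral canonical model} of a tower is a model that is regular and locally healthy and has the extension property.
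\end{defn}

\begin{thm}[{Vasiu-Zink \cite[Corollary 4]{VZ}}]\label{thm:vz}
A regular local ring of mixed characteristic $(0,p)$ and dimension at least $2$ is quasi-healthy if $p\notin\mx^p$.
\end{thm}

\begin{prp}\label{prp:canonical}
The schemes $\Ss_{K_p}=\varprojlim_N\Ss_N$ and $\Ss_{K_{0,p}}=\varprojlim_N\Ss_{0,N}$ are integral canonical models of $\Sh_{K_p}$ and $\Sh_{K_{0,p}}$.
\end{prp}
\begin{proof}
By (\ref{lem:etale}), each local ring of either limit has the same strict henselization as a local ring of $\Ss_N$. So it is Noetherian and regular, and satisfies $p\notin\mx^3$. Since $p\geq 3$, both limits are locally healthy by (\ref{thm:vz}).

Let $T$ be regular and locally healthy, and suppose that we are given a map from $T_\Q$ to one of the towers. Let $\Xs$ be $\Ss_N$ or $\Ss_{0,N}$ accordingly, and let $f:T_\Q\to\Xs$ be the induced map. Extensions are unique, so it suffices to extend $f$ for each $N$. It even suffices to extend $f$ over each local ring $\OO$ of $T$ of residue characteristic $p$. Indeed, $\Xs$ is finitely presented and separated, so such extensions spread out and glue. We argue by induction on $\dim\OO$.

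We claim that there are a faithfully flat regular local $\OO$-algebra $\OO'$ and a map $\Spec\OO'[1/p]\to\Sh_{K(N)}$ lifting $f$, such that the resulting abelian scheme $A$ extends over $\OO'$.

If $\dim\OO=1$, choose a lift over a finite extension $F'$ of the fraction field of $\widehat\OO$. The Galois group of $F'$ acts on the prime-to-$p$ Tate module of $A$ through $K(N)^p$. Its image in $G_0(\A_f^p)$ is trivial, because the induced point of $\Sh_{K(N)_0}$ lifts to the whole orthogonal tower. So it acts on $T_\ell A$, for $\ell\neq p$, by a character. By the Weil pairing, the square of this character is unramified. After a further finite extension the character itself is unramified, and $A$ has good reduction by the N\'eron-Ogg-Shafarevich criterion. We take $\OO'$ to be the ring of integers of this extension.

If $\dim\OO\geq 2$, then $f$ extends to the punctured spectrum of $\OO$ by induction, and hence to the punctured spectrum $U$ of $\widehat\OO$. Pull the finite \'etale cover $\Ss_N\to\Xs$ back to $U$. By Zariski-Nagata purity, a component $U'$ of the result is the punctured spectrum of a finite \'etale local $\widehat\OO$-algebra $\OO'$. Over $U'$ we have the abelian scheme $A$. Its Weil restriction to $U$ extends over $\widehat\OO$, because this ring is quasi-healthy. Now $A$ is a direct factor of the pull-back of this Weil restriction to $U'$. Over a normal Noetherian base, homomorphisms of abelian schemes extend from dense open subsets \cite[I.2.7]{FC}. So the idempotent defining $A$ extends over $\OO'$, and therefore $A$ does too. This proves the claim.

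The polarization and level structure of $A$ extend as well, giving a map $\Spec\OO'\to\cA_N$. Since $\OO'$ is normal and $\Ss_N$ is finite over $\cA_N$, we get a map $\Spec\OO'\to\Ss_N\to\Xs$ extending $f$. It lands in an affine open of $\Xs$, and functions on this open pull back to $\OO'\cap\OO[1/p]=\OO$. So the map descends to $\Spec\OO$.
\end{proof}

\subsection{}\label{subsec:neat}
By the extension property, the action of $G(\A_f^p)$ on $\Sh_{K_p}$ extends to $\Ss_{K_p}$. For $K=K_pK^p$ with $K^p$ neat, put $\Ss_K=\Ss_{K_p}/K^p$. An element of $K^p$ that fixes a geometric point is induced by an automorphism of a polarized abelian variety. It therefore has finite order, and its characteristic polynomial is the same at every $\ell\neq p$. By neatness, it is trivial. So $\Ss_N\to\Ss_K$ is finite \'etale whenever $K(N)\subset K$, and $\Ss_K$ is regular with reduced special fiber.

Let $\cA$ be a Siegel moduli scheme for $H$ over $\Z_{(p)}$ whose level contains $K$ and is the stabilizer of $H\otimes\Z_p$ at $p$. Then $\Ss_K$ is normal and finite over $\cA$, so it is the normalization of $\cA$ in $\Sh_K$. Choose a smooth projective toroidal compactification $\overline\cA$ of $\cA$ \cite[IV.6.7, V.5.8]{FC}, and let $\Ss_K^{\mathrm{tor}}$ be the normalization of $\overline\cA$ in $\Sh_K$. It is finite over $\overline\cA$, and hence projective.

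We need the following description of its boundary. It holds for all Shimura varieties of Hodge type and all levels at $p$, whatever the singularities of the interior.

\begin{thm}[{Madapusi Pera \cite[Theorems 1, 4.1.5]{MP2}}]\label{thm:boundary}
Every point of $\Ss_K^{\mathrm{tor}}$ has an \'etale neighborhood $U$ with an \'etale map $U\to M\times_\Z\overline{\mathbb T}$, such that $\Ss_K$ and $M\times\mathbb T$ have the same pre-image in $U$. Here $M$ is of finite type over $\Z_{(p)}$, and $\mathbb T\subset\overline{\mathbb T}$ is a normal affine embedding of a split torus over $\Z$.
\end{thm}

\subsection{}\label{subsec:resolution}
We also use toric resolution, in the functorial form of \cite[\S 3.4]{IT}. A Noetherian log regular scheme has a projective resolution that is an isomorphism away from the boundary, and that commutes with localizations and \'etale maps, and in particular with automorphisms preserving the boundary. In a toric chart, it is obtained by subdividing the cone into smooth cones. A scheme with charts as in (\ref{thm:boundary}) is log regular as soon as the schemes $M$ are regular.

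\begin{thm}\label{thm:main}
Let $L$ have signature $(n,2)$ with $n\geq 1$, and let $p$ be an odd prime with $p^2\nmid\disc(L)$.
\begin{enumerate}
\item The towers $\Sh_{K_p}$ and $\Sh_{K_{0,p}}$ have integral canonical models $\Ss_{K_p}$ and $\Ss_{K_{0,p}}$, and the first is a pro-\'etale cover of the second.
\item If $K=K_pK^p$ with $K^p$ neat, then $\Ss_K$ is open and fiberwise dense in a regular projective $\Z_{(p)}$-scheme $\overline\Ss_K$ whose special fiber is reduced.
\item If $\disc(L)$ is square-free, then $\Sh_{K_{\max}}$ extends to a regular Deligne-Mumford stack over $\Z[1/2]$ whose localization at each odd prime $p$ is $[\Ss_{K_p}/K_{\max}^p]$. This stack is open and fiberwise dense in a regular proper Deligne-Mumford stack over $\Z[1/2]$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is (\ref{prp:canonical}) together with (\ref{lem:etale}).

For (2), take a chart as in (\ref{thm:boundary}), and shrink $M$ so that the flat map $U\to M$ is surjective. Since $\mathbb T$ is fiberwise dense in $\overline{\mathbb T}$, the pre-image of $\Ss_K$ in $U$ is smooth and surjective over $M$. By (\ref{subsec:neat}), $M$ is therefore regular and flat over $\Z_{(p)}$, with reduced special fiber. Let $\overline\Ss_K$ be the resolution of $\Ss_K^{\mathrm{tor}}$ given by (\ref{subsec:resolution}). It is projective. \'Etale locally, it is the product of $M$ with a smooth toric scheme over $\Z$, and $\Ss_K$ is the product of $M$ with the torus. This proves (2). It also shows that the special fiber of $\Ss_K$ is non-empty, so that our models are faithfully flat.

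For (3), note that $K(4)$ has $p$-component $K_p$ and is neat away from $p$, for every odd $p$. Regard $\cA_4$ as a scheme over $\Z[1/2]$. Compactify it using a sufficiently fine smooth projective cone decomposition that is admissible for level $1$, so that $\Gamma=K_{\max}/K(4)$ acts on the compactification $\overline\cA_4$. Let $\Ss\subset\Ss^{\mathrm{tor}}$ be the normalizations of $\cA_4\subset\overline\cA_4$ in $\Sh_{K(4)}$. By the previous paragraph, applied at each odd prime, $\Ss^{\mathrm{tor}}$ is log regular, and its resolution $\overline\Ss$ is regular and projective and contains $\Ss$ as a fiberwise dense open. The action of $\Gamma$ lifts to $\overline\Ss$ by functoriality. The stacks $[\Ss/\Gamma]\subset[\overline\Ss/\Gamma]$ have the required properties.
\end{proof}

\end{document}
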